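\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\widetilde{\mathcal{M}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Ramanujan congruences among rank and crank moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11P83, 11F33; Secondary: 11F37}

\begin{document}

\begin{abstract}
We determine which linear combinations of rank and crank moments of
partitions vanish modulo a prime $\ell\geq 17$ on a progression $\ell n+b$.
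The result covers moments of order up to $\ell-3$ when
$24b\not\equiv 1\pmod{\ell}$, and up to $(\ell+3)/2$ in the remaining class,
where the range is optimal up to an additive constant. Each such congruence
comes from a factorization of quasimodular type which holds for all $n$.
For the second moments we list all congruences for every prime $\ell\geq 5$.
As applications, we characterize the combinations having congruences modulo
infinitely many primes, and we restrict the possible congruences of Garvan's
higher order smallest parts functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $p(n)$ be the number of partitions of $n$. Write $N(m,n)$ for the number
having rank $m$ \cite{Dy} and $M(m,n)$ for the number having crank $m$
\cite{AnGa}. As usual, the values $M(m,1)$ are adjusted so that
\[
C(z;q):=\sum_{m,n}M(m,n)z^mq^n=\prod_{n\geq1}\frac{1-q^n}{(1-zq^n)(1-q^n/z)}.
\]
The \emph{rank and crank moments} of order $j$ are
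\[
N_j(n):=\sum_{m\in\Z}m^jN(m,n),\qquad M_j(n):=\sum_{m\in\Z}m^jM(m,n).
\]
They vanish for odd $j$. We have $N_0(n)=M_0(n)=p(n)$ and $M_2(n)=2np(n)$, and
Andrews' smallest parts function is $\spt(n)=\frac12(M_2(n)-N_2(n))$ \cite{An}.

A \emph{Ramanujan congruence} for a sequence $a(n)$ is a congruence
\begin{equation}\label{ram}
a(\ell n+b)\equiv 0\pmod{\ell}\qquad(n\geq0),
\end{equation}
where $\ell$ is prime and $0\leq b<\ell$. Ramanujan found such congruences for
$p(n)$ with $\ell=5,7,11$, and Andrews \cite{An} found them for $\spt(n)$ with
$\ell=5,7,13$. The rank-crank differential equation of Atkin and Garvan
\cite{AtGa} has produced many more for linear combinations of moments
\cite{AtGa,BGM,Ga}.

Less is known in the converse direction. Building on work of Kiming and Olsson
\cite{KO}, Ahlgren and Boylan \cite{AB} proved that Ramanujan's list is
complete. Rolen \cite{Ro1,Ro2} recently did the same for Andrews' list at the
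primes $\ell\geq5$. We shall use the following part of his work.

\begin{theorem*}[Rolen \cite{Ro1}]
Let $\ell\geq5$ be prime. If $\spt(n)\equiv0\pmod{\ell}$ whenever
$24n\equiv1\pmod{\ell}$, then $\ell\in\{5,7,13\}$.
\end{theorem*}

Wang \cite{Wa}, extending work of Choi, has determined when a modular form of
weight $1/2$ or $3/2$ with rational coefficients has Ramanujan congruences at
infinitely many primes, and he also treats mock modular forms with unary theta
shadows. A combination of moments, however, mixes many weights and involves
derivatives of a mock modular form. Here we classify the congruences for such
combinations, allowing both the coefficients and the orders to vary with $\ell$.

Let $\eta:=q^{1/24}\prod_{n\geq1}(1-q^n)$ and $\Theta:=q\frac{d}{dq}$, and put
\[
S:=\sum_{n\geq0}s(n)q^{n-1/24},\qquad s(n):=12\spt(n)+(24n-1)p(n).
\]
Fix a prime $\ell\geq5$, and let $\Z_{(\ell)}$ be the ring of $\ell$-integral
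rational numbers. Let $\cM_w$ and $\cQ_w$ be the weight $w$ parts of
$\Z_{(\ell)}[E_4,E_6]$ and $\Z_{(\ell)}[E_2,E_4,E_6]$, where the $E_j$ are the
normalized Eisenstein series. Define
\[
\cV_k:=\sum_{0\leq j\leq k}\eta^{-1}\cQ_{2j}
+\sum_{0\leq i<k}\Z_{(\ell)}\,\Theta^iS .
\]
We identify a sequence $a(n)$ with the series $\sum a(n)q^{n-1/24}$. If
$2k\leq\ell-3$, then $\cV_k$ contains $n^iN_{2j}(n)$ and $n^iM_{2j}(n)$ whenever
$i+j\leq k$ (see Proposition \ref{moments}).

\begin{theorem}\label{main1}
Let $\ell\geq17$ be prime and let $k\geq1$. Suppose that
\[
2k\leq
\begin{cases}
\ell-3&\text{if }24b\not\equiv1\pmod{\ell},\\
(\ell+3)/2&\text{if }24b\equiv1\pmod{\ell}.
\end{cases}
\]
Then a sequence $a(n)$ in $\cV_k$ satisfies \eqref{ram} if and only if there is
a sequence $g(n)$ in $\cV_{k-1}$ such that
\begin{equation}\label{factor}
a(n)\equiv(n-b)\,g(n)\pmod{\ell}\qquad\text{for all }n\geq0.
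\end{equation}
There is one exception: if $\ell=4k-1\equiv23\pmod{24}$ and
$24b\not\equiv1\pmod{\ell}$, then $\cV_{k-1}$ must be replaced by
$\cV_{k-1}+\Z\,\eta^{\ell}$.
\end{theorem}

\begin{remark}
The content of the theorem is that $g(n)$ has lower order than $a(n)$. In this
range the series $\eta^{-1}E_2^{i_1}E_4^{i_2}E_6^{i_3}$ and $\Theta^iS$ spanning
$\cV_k$ remain linearly independent modulo $\ell$ (Lemma \ref{indep}). Thus
\eqref{factor} is a polynomial identity modulo $\ell$, which can be decided
without computing any partition statistics. Since a moment of positive order
depends modulo $\ell$ only on the order modulo $\ell-1$, the first case covers
every moment whose order is not a positive multiple of $\ell-1$. We do not
treat the remaining orders.
\end{remark}

On a fixed progression, the second moments are congruent to combinations of
$p(n)$ and $s(n)$. For these we can include the small primes.

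\begin{theorem}\label{main2}
Let $\ell\geq5$ be prime, and let $x,z$ be integers, not both divisible by
$\ell$. Then $xp(n)+zs(n)$ satisfies \eqref{ram} exactly in the following cases:
\begin{itemize}
\item[$(i)$] $\ell\in\{5,7\}$ and $24b\equiv1\pmod{\ell}$,
\item[$(ii)$] $\ell=11$, $b=6$, and $\ell\mid z$,
\item[$(iii)$] $\ell\in\{5,7,13\}$, $\leg{1-24b}{\ell}\neq1$, and $\ell\mid x$.
\end{itemize}
\end{theorem}

The new assertion here is that there are no other cases. Next, the smaller
range in the second case of Theorem \ref{main1} cannot be avoided.

\begin{theorem}\label{main3}
If $24b\equiv1\pmod{\ell}$ and $(\ell+31)/2\leq2k\leq\ell-3$, then some element
of $\eta^{-1}\cM_{2k}$ satisfies \eqref{ram} but has no factorization
\eqref{factor} with $g(n)$ in $\cV_{k-1}$.
\end{theorem}

We give two applications. The first concerns a fixed element of the $\Q$-span
$\cV$ of all the $\cV_k$. This space does not depend on $\ell$, and it contains
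every combination of moments with coefficients in $\Q[n]$.

\begin{corollary}\label{cor1}
A sequence $a(n)$ in $\cV$ has Ramanujan congruences modulo infinitely many
primes if and only if $a(n)=h(n)g(n)$ for a nonconstant $h\in\Q[n]$ and a
sequence $g(n)$ in $\cV$.
\end{corollary}

The second concerns Garvan's higher order smallest parts functions \cite{Ga},
\[
\spt_k(n):=\sum_{m\in\Z}\binom{m+k-1}{2k}\bigl(M(m,n)-N(m,n)\bigr).
\]

\begin{corollary}\label{cor2}
Let $\ell\geq\max(17,2k+3)$ be prime. If $\spt_k(n)$ satisfies \eqref{ram}, then
$1-24b\equiv m^2\pmod{\ell}$ for some odd $m$ with $1\leq m\leq2k-3$.
\end{corollary}

In Section 2 we review filtrations and use the rank-crank differential equation
to find which parts of $S$ are modular modulo $\ell$. Theorems \ref{main1} and
\ref{main2} are proved in Section 3. The main point is that $\Theta^{(\ell+1)/2}$
reverses the order in which filtrations rank the components of a quasimodular
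form, so that they cannot cancel. Section 4 contains the remaining proofs.

\section{Moments modulo $\ell$}

From now on $\ell\geq5$, congruences are modulo $\ell$ unless stated otherwise,
and
\[
v:=\frac{\ell-1}{2},\qquad\beta:=b-\frac1{24},\qquad\chi:=(-24\Theta)^v.
\]
The operator $\Theta-\beta$ multiplies $a(n)$ by $n-b$, and modulo $\ell$ the
operator $\chi$ multiplies it by $\leg{1-24n}{\ell}$. We say that a series
\emph{vanishes on $b$} if its coefficients satisfy \eqref{ram}.

We use the following facts from \cite{SD}. The ring of level one modular forms
modulo $\ell$ is graded by the weight modulo $\ell-1$, which we call the
\emph{degree}. We have $E_{\ell-1}\equiv1$ and $E_{\ell+1}\equiv E_2$, and
$E_{\ell-1}$ and $E_{\ell+1}$ are coprime modulo $\ell$ as polynomials in $E_4$
and $E_6$. The \emph{filtration} of $f\in\cM_w$ is the least weight of a form
congruent to $f$, and is $-\infty$ if $f\equiv0$. It is less than $w$ exactly
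when the polynomial $E_{\ell-1}$ divides $f$ modulo $\ell$.

If $F\equiv\eta^{-1}f$, we define the degree and the filtration $\omega(F)$ of
$F$ to be those of $f$. Let $\vartheta f:=\Theta f-\frac{w}{12}E_2f\in\cM_{w+2}$
be the Serre derivative. Then
\[
\eta\,\Theta F\equiv E_{\ell-1}\vartheta f+\frac{2w-1}{24}E_{\ell+1}f.
\]
Hence $\Theta$ raises the degree by $2$, and for $F\not\equiv0$ we have
\begin{equation}\label{step}
\omega(\Theta F)\leq\omega(F)+\ell+1,\quad
\text{with equality if and only if }\omega(F)\not\equiv v+1\pmod{\ell}.
\end{equation}
The \emph{depth} of $F\in\eta^{-1}\cQ_{2k}$ is the degree in $E_2$ of the
polynomial $\eta F$ modulo $\ell$. Suppose that this polynomial is nonzero, of
depth $d$, and that $2k\leq\ell-3$. Its leading coefficient has too small a
weight to be divisible by $E_{\ell-1}$. Replacing $E_2$ by
$E_{\ell+1}/E_{\ell-1}$ therefore gives
\begin{equation}\label{depth}
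\omega(F)=2k+d(\ell-1).
\end{equation}

For $F\in\eta^{-1}\cM_{2j}$ and $\kappa:=2j-\frac12$, the series $\Theta^iF$ lies
in $\eta^{-1}\cQ_{2j+2i}$ and has degree at most $i$ in $E_2$. The usual
commutation relation between $\Theta$ and $\partial/\partial E_2$
\cite[Section 5]{Za} gives
\begin{equation}\label{sl2}
12\,\frac{\partial}{\partial E_2}\Theta^iF=i(\kappa+i-1)\,\Theta^{i-1}F.
\end{equation}
In particular, the coefficient of $E_2^i$ in $\Theta^iF$ is
$12^{-i}\kappa(\kappa+1)\cdots(\kappa+i-1)F$.

\begin{lemma}\label{decomp}
Let $F\in\eta^{-1}\cQ_{2k}$ with $2k\leq\ell-3$, and put $J:=\min(k,v+1-k)$. Then
\[
F=\sum_{j=0}^{J}\Theta^{k-j}F_j+F',
\]
where $F_j\in\eta^{-1}\cM_{2j}$ and $F'\in\eta^{-1}\cQ_{2k}$ has degree less than
$k-J$ in $E_2$. This decomposition is also unique modulo $\ell$. If $2k\leq v+2$,
then $F'\in\eta^{-1}\cM_{2k}$.
\end{lemma}

\begin{proof}
For $j\leq J$ and $0\leq i<k-j$, the number $2(\kappa+i)$ is odd and lies between
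$-1$ and $2(k+j)-3\leq\ell-2$. So the coefficient of $E_2^{k-j}$ in
$\Theta^{k-j}F_j$ is a unit times $F_j$, and we may remove the powers
$E_2^k,\dots,E_2^{k-J}$ one at a time. If $2k\leq v+2$, then $k-J\leq1$.
\end{proof}

The numerical step in the next lemma follows Ahlgren and Boylan \cite{AB}.

\begin{lemma}\label{low}
Let $F\in\eta^{-1}\cM_{2j}$ with $2j\leq v+1$, and put $H:=\Theta^{v+2-2j}F$. Then
$\omega(H)\leq\ell+3-2j$. If $\ell\geq13$ and $H\not\equiv0$, then equality holds.
\end{lemma}

\begin{proof}
For $i=v+2-2j$ we have $\kappa+i-1=\ell/2$ and $1\leq i<\ell$. By \eqref{sl2},
$H$ has no terms involving $E_2$ modulo $\ell$, which gives the bound.

Suppose that $\ell\geq13$, that $H\not\equiv0$, and that the bound is strict. Then
$\omega(H)=4-2j$. As $\cM_2=0$, we must have
\[
\Theta^{v+2}\eta^{-1}\equiv c\,\eta^{-1}E_4\qquad\text{or}\qquad
\Theta^{v-2}(\eta^{-1}E_4)\equiv c\,\eta^{-1}.
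\]
Now $\eta^{-1}=q^{-1/24}(1+q+\cdots)$ and $\eta^{-1}E_4=q^{-1/24}(1+241q+\cdots)$.
Comparing two coefficients gives $(-23)^{v+2}\equiv241$ or
$241(-23)^{v-2}\equiv1$. In both cases $\ell\neq23$ and $241\equiv\pm529$. Thus
$\ell$ divides $288$ or $770$, a contradiction.
\end{proof}

We now turn to the moments. Put
\[
T:=(1-\chi)S.
\]
On the class $24n\equiv1$, the coefficients of $T$ are congruent to $12\spt(n)$.
Part $(i)$ of the next proposition is an integral version of results in
\cite{AtGa}. Part $(ii)$ is essentially known (compare \cite{AK,BGM}). We prove
both, since we also need formula \eqref{Rsplit}.

\begin{proposition}\label{moments}
The following hold.
\begin{itemize}
\item[$(i)$] If $2k\leq\ell-3$ and $i+j\leq k$, then $n^iN_{2j}(n)$ and
$n^iM_{2j}(n)$ lie in $\cV_k$.
\item[$(ii)$] The series $T$ is congruent to an element of
$\eta^{-1}\cM_{\ell+1}$.
\end{itemize}
\end{proposition}

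\begin{proof}
Let $R(z;q):=\sum_{m,n}N(m,n)z^mq^n$ and $G_{2i}:=-\frac{B_{2i}}{4i}E_{2i}$, and
set
\[
\mathcal R:=\frac{q^{-1/24}R(e^u;q)}{2\sinh(u/2)}=\sum_{j\geq0}r_ju^{2j-1},
\qquad
\mathcal C:=\frac{q^{-1/24}C(e^u;q)}{2\sinh(u/2)}.
\]
In terms of Bernoulli polynomials,
\begin{equation}\label{bern}
(2j)!\,r_j=\sum_{m,n}N(m,n)B_{2j}\bigl(m+\tfrac12\bigr)q^{n-1/24}.
\end{equation}
Since $\Theta\eta^{-1}=G_2\eta^{-1}$, we get $r_0=\eta^{-1}$ and
$r_1=3G_2\eta^{-1}-S/12$. Taking logarithms in the product for $C$ gives
\begin{equation}\label{crank}
\mathcal C=\frac1{\eta u}\exp\Bigl(2\sum_{i\geq1}G_{2i}\frac{u^{2i}}{(2i)!}\Bigr).
\end{equation}
In this notation, the differential equation of Atkin and Garvan \cite{AtGa} reads
\[
\bigl(6\Theta+\partial_u^2\bigr)\mathcal R=2\eta^2\mathcal C^3.
\]
Define $q$-series $g_j$ by
\begin{equation}\label{Rsplit}
\mathcal R=\eta^{-1}e^{3G_2u^2}\sum_{j\geq0}g_ju^{2j-1}
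-\frac1{12}\sum_{j\geq1}(-6\Theta)^{j-1}S\,\frac{u^{2j-1}}{(2j-1)!}.
\end{equation}
Then $g_0=1$ and $g_1=0$. The last sum is annihilated by $6\Theta+\partial_u^2$.
Using $\Theta G_2=-2G_2^2+\frac56G_4$, the differential equation shows that for
$j\geq1$,
\[
2j(2j+1)g_{j+1}+6(\Theta+4jG_2)g_j+15G_4g_{j-1}
\]
is the coefficient of $u^{2j+2}$ in
$2\exp\bigl(6\sum_{i\geq2}G_{2i}u^{2i}/(2i)!\bigr)$. Here $\Theta+4jG_2$ is the
Serre derivative in weight $2j$. By induction, $g_j$ is a modular form of weight
$2j$ with rational coefficients. For $j\geq1$, \eqref{Rsplit} says that
\begin{equation}\label{rj}
r_j=\eta^{-1}\sum_{i=0}^{j}\frac{(3G_2)^i}{i!}\,g_{j-i}
-\frac{(-6\Theta)^{j-1}S}{12\,(2j-1)!}.
\end{equation}

For $j<v$, the series $r_j$ and $G_{2j}$ are $\ell$-integral by the von
Staudt--Clausen theorem. Hence $g_j\in\cM_{2j}$ and $r_j\in\cV_j$. Multiplying
$\mathcal R$ and \eqref{crank} by $2\sinh(u/2)$, and using
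$\Theta\cV_j\subset\cV_{j+1}$, we obtain $(i)$.

For $y\in\Z_{(\ell)}$, the congruences of von Staudt--Clausen and Kummer give
$\ell B_{\ell-1}(y)\equiv-1$ and
\[
B_{\ell+1}(y)\equiv y^{\ell+1}-\tfrac12y^{\ell}-\tfrac12y^2+\tfrac1{12}
\equiv\tfrac12B_2(y).
\]
By \eqref{bern}, $\ell r_v\equiv\eta^{-1}$ and $\ell!\,r_{v+1}\equiv r_1$. The case
$j=v$ of \eqref{rj} now gives $\ell g_v\equiv1$. The case $j=v+1$, multiplied by
$\ell!$, shows that $\ell!\,g_{v+1}$ is $\ell$-integral and that
\[
r_1\equiv\eta^{-1}\bigl(\ell!\,g_{v+1}-3G_2\bigr)-\tfrac1{12}\chi S.
\]
Therefore $\eta T\equiv-3E_{\ell+1}-12\,\ell!\,g_{v+1}$, which proves $(ii)$.
\end{proof}

The next lemma spreads a congruence over a whole square class, by the argument of
Kiming and Olsson \cite{KO}. As in \cite{Ro2}, we first remove the nonholomorphic
part by a quadratic twist.

\begin{lemma}\label{spread}
Let $\varepsilon:=\leg{1-24b}{\ell}\neq0$ and $2\leq2k\leq\ell-3$. Let
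$F\in\eta^{-1}\cQ_{2k}$ and $z\in\Z_{(\ell)}$, and suppose that $F+z\Theta^{k-1}S$
vanishes on $b$. Then
\begin{equation}\label{square}
(1+\varepsilon\chi)\Theta F+z\Theta^kT\equiv0.
\end{equation}
If $\varepsilon=1$, then moreover $z\equiv0$.
\end{lemma}

\begin{proof}
Bringmann \cite{Br} (see also \cite{On}) showed that $S(q^{24})$ is the
holomorphic part of a harmonic Maass form of weight $3/2$ and level $576$, whose
nonholomorphic part is supported on the exponents $-m^2$. Let $Q\nmid6\ell$ be
prime, and let a subscript $Q$ denote restriction to those $n$ with
$\leg{1-24n}{Q}=-1$. Then $S_Q(q^{24})$ is a weakly holomorphic form of weight
$3/2$ on some $\Gamma_1(N)$ with $576\mid N$ and $\ell\nmid N$. Likewise
$F_Q(q^{24})$ is congruent to such a form whose weight is $2k-\frac12$ modulo
$\ell-1$.

Modulo $\ell$, forms on $\Gamma_1(N)$ are again graded by the weight modulo
$\ell-1$, and $\Theta$ raises the degree by $2$. For holomorphic forms of integral
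weight this is in \cite[Section 4]{Gr}. Our case follows on multiplying by a large
odd power of $\eta(q^{24})^{\ell}$, which commutes with $\Theta$ modulo $\ell$.

Put $W:=F+z\Theta^{k-1}S$. Projection onto the class $b$ is given modulo $\ell$ by
$-\sum_{i=1}^{\ell-1}(\Theta/\beta)^i$. Apply it to the homogeneous form $W_Q$. The
terms $i=1$ and $i=v+1$ have the same degree, which no other term shares. Since
$(\Theta/\beta)^v\equiv\varepsilon\chi$, we get
$(1+\varepsilon\chi)\Theta W_Q\equiv0$. Every $n\geq1$ occurs for some $Q$, because
$1-24n$ is negative. Thus
\begin{equation}\label{almost}
(1+\varepsilon\chi)\Theta W\equiv c\,q^{-1/24}
\end{equation}
for a constant $c$. If $\varepsilon=-1$, then $c\equiv0$ and we have
\eqref{square}. If $z\equiv0$, the same argument applied to $F$ without any twist
gives \eqref{square}.

It remains to rule out the case $\varepsilon=1$, $z\not\equiv0$. Apply
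$\Theta^{\ell-1-k}$ to \eqref{almost}, and use Proposition \ref{moments}$(ii)$
together with
\[
2S\equiv(1+\chi)\Theta^{\ell-1}S+\bigl(2-\Theta^{\ell-1}\bigr)T.
\]
We find that $\eta S\equiv f+c'\prod_{n\geq1}(1-q^n)$, where $f$ is a holomorphic
level one form of degree $2$. By a theorem of Serre \cite[6.4]{Se}, infinitely many
primes $r\equiv-1\pmod{\ell}$ have the property that the Hecke operator $T_r$
annihilates $f$ modulo $\ell$. No prime $r>7$ is a pentagonal number, so for these
$r$ the coefficient of $q^r$ in $\eta S$ is divisible by $\ell$. On the other hand,
the generating function for $N_2(n)$ \cite{An} gives
\[
\eta S=-1+36\sum_{n\geq1}\sigma_1(n)q^n
+12\sum_{m\geq1}(-1)^m\frac{q^{m(3m+1)/2}(1+q^m)}{(1-q^m)^2}.
\]
Only $m=1$ and $m=2$ contribute to $q^r$. Its coefficient is therefore
\[
36(r+1)-12(2r-3)+12(r-6)=24r\not\equiv0,
\]
a contradiction.
\end{proof}

Any element of $\cV_k$ may be written as
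\begin{equation}\label{general}
V=\sum_{j=0}^kV_j+h(\Theta)S,\qquad V_j\in\eta^{-1}\cQ_{2j},\quad\deg h<k.
\end{equation}
When $\beta\not\equiv0$, we make it homogeneous by setting
\begin{equation}\label{homog}
F:=\sum_{j=0}^k(\Theta/\beta)^{k-j}V_j,\qquad z:=\beta^{1-k}h(\beta).
\end{equation}
Then $F\in\eta^{-1}\cQ_{2k}$, and $V-F-z\Theta^{k-1}S$ lies in
$(\Theta-\beta)\cV_{k-1}$.

\begin{lemma}\label{indep}
Suppose that $2\leq2k\leq\ell-3$ and that $V\equiv0$ in \eqref{general}. Then $h$
and all the $\eta V_j$ vanish modulo $\ell$ as polynomials.
\end{lemma}

\begin{proof}
By \eqref{homog} and Lemma \ref{spread}, $h(\beta)\equiv0$ for each of the $v$
classes with $\varepsilon=1$. Since $\deg h<v$, we have $h\equiv0$. The $V_j$ have
distinct degrees, so each is congruent to zero, and \eqref{depth} finishes the
proof.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}

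We first consider the classes with $24b\not\equiv1$, starting with $k=1$.

\begin{lemma}\label{pencil}
Let $\ell\geq5$ and $24b\not\equiv1$. If $x\Theta\eta^{-1}+zS$ vanishes on $b$, then
$x\equiv0$ and $zT\equiv0$.
\end{lemma}

\begin{proof}
Put $Y:=x\Theta\eta^{-1}+zT$. By \eqref{square}, $\Theta Y$ is congruent to a
multiple of $\Theta^{v+2}\eta^{-1}$. Lemma \ref{low} gives
$\omega(\Theta Y)\leq\ell+3$. By Proposition \ref{moments}, $Y$ is congruent to an
element of $\eta^{-1}\cM_{\ell+1}$. If $Y\not\equiv0$, then $\omega(Y)=\ell+1$
because $\cM_2=0$, and \eqref{step} gives $\omega(\Theta Y)=2\ell+2$. Hence
$Y\equiv0$. The coefficient of $q^{-1/24}$ in $Y$ is $-x/24$, and the lemma
follows.
\end{proof}

\begin{proposition}\label{noncan}
Let $\ell\geq17$, $24b\not\equiv1$, and $2\leq2k\leq\ell-3$. Suppose that
$F\in\eta^{-1}\cQ_{2k}$ and that $F+z\Theta^{k-1}S$ vanishes on $b$. Then
$z\equiv0$. Moreover $F\equiv0$, unless $\ell=4k-1\equiv23\pmod{24}$ and $F$ is
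congruent to a multiple of $\eta^{\ell}$.
\end{proposition}

\begin{proof}
We have $\omega(F)\leq k(\ell+1)$ by \eqref{depth}, and $\omega(T)\leq\ell+1$. So
\eqref{square} and \eqref{step} give
\begin{equation}\label{upper}
\omega\bigl(\Theta^{v+1}F\bigr)\leq(k+1)(\ell+1).
\end{equation}
Decompose $F$ as in Lemma \ref{decomp}. For $j\leq J$ we have $2j\leq v+1$, so we
may put $H_j:=\Theta^{v+2-2j}F_j$. Then
\begin{equation}\label{sum}
\Theta^{v+1}F=\sum_{j=0}^J\Theta^{k+j-1}H_j+\Theta^{v+1}F'.
\end{equation}
All terms have the same degree. By Lemma \ref{low} and \eqref{step},
\begin{equation}\label{terms}
\omega\bigl(\Theta^{k+j-1}H_j\bigr)\leq(k+1)(\ell+1)+(j-1)(\ell-1).
\end{equation}

We first show that $F'\equiv0$. Otherwise $J=v+1-k<k$, and $F'$ has depth
$d\leq2k-v-2$. By \eqref{depth}, $\omega(F')\equiv2k-d\pmod{\ell}$, where
$v+2\leq2k-d\leq\ell-3$. None of the integers $2k-d+i$ with $0\leq i\leq v$ is
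congruent to $v+1$. Equality therefore holds in $v+1$ successive applications of
\eqref{step}, and
\[
\omega\bigl(\Theta^{v+1}F'\bigr)\geq2k+(v+1)(\ell+1).
\]
The right sides of \eqref{upper} and \eqref{terms} are at most
$2k+2+(v+1)(\ell-1)$, which is smaller. This contradicts \eqref{sum}.

Next we show that $H_j\equiv0$ for $j\geq2$. Otherwise take the largest $j$ with
$H_j\not\equiv0$. Lemma \ref{low} gives $\omega(H_j)=\ell+3-2j$. For
$0\leq i\leq k+j-2$ we have
\[
-v<3-2j+i\leq k-j+1<v+1,
\]
so none of these integers is congruent to $v+1$. Hence equality holds in
\eqref{terms} for this $j$. Its term in \eqref{sum} then has larger filtration than
every other term, and this filtration exceeds the bound \eqref{upper}. This is
again a contradiction.

Thus $\Theta F_j\equiv0$ for $j\geq2$, and so these $F_j$ vanish on $b$. Also
$F_1=0$ and $F_0=x\eta^{-1}$ for some $x$. It follows that $x\Theta\eta^{-1}+zS$
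vanishes on $b$. By Lemma \ref{pencil}, $x\equiv0$ and $zT\equiv0$. Rolen's theorem
shows that $T\not\equiv0$, so $z\equiv0$.

Suppose finally that $F\not\equiv0$. Then $J=k$, $F\equiv F_k$, and
$\Theta F\equiv0$. By \eqref{step}, $2k=v+1$, that is, $\ell=4k-1$. Modulo $\ell$,
the series $F$ is supported on those $n$ with $\ell\mid24n-1$. So $\eta F_k$
vanishes modulo $\ell$ to order at least $(\ell+1)/24$, which is one twelfth of its
weight. This forces $24\mid\ell+1$ and
$\eta F_k\equiv c\,\Delta^{(\ell+1)/24}$, where $\Delta=\eta^{24}$. Hence
$F\equiv c\,\eta^{\ell}$.
\end{proof}

Now let $24b\equiv1$. A series vanishes on this class exactly when it is fixed by
$\Theta^{\ell-1}$ modulo $\ell$. This operator preserves degrees.

\begin{proposition}\label{can}
Let $\ell\geq17$ and $24b\equiv1$.
\begin{itemize}
\item[$(i)$] If $2\leq2k\leq\ell-3$ and the series \eqref{general} vanishes on $b$,
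then $h(0)\equiv0$ and every $V_j$ vanishes on $b$.
\item[$(ii)$] If $2j\leq v+2$ and $F\in\eta^{-1}\cM_{2j}$ vanishes on $b$, then
$F\equiv0$.
\end{itemize}
\end{proposition}

\begin{proof}
On the class $b$, the series $h(\Theta)S$ is congruent to $h(0)T$. Separating
degrees, we see that $V_j$ vanishes on $b$ for $j\neq1$, and that $V_1+h(0)T$ does
too. Since $V_1$ is a multiple of $\Theta\eta^{-1}$, it vanishes on $b$. By Rolen's
theorem $T$ does not, and $(i)$ follows.

For $(ii)$, suppose that $\Theta^{\ell-1}F\equiv F\not\equiv0$. Then $\omega(F)=2j$.
If $2j=v+2$, equality holds in $\ell-1$ successive applications of \eqref{step}, so
that $\omega(\Theta^{\ell-1}F)>\omega(F)$. This is impossible.

If $2j\leq v+1$, let $H$ be as in Lemma \ref{low}. Then $F\equiv\Theta^{v-2+2j}H$,
so $H\not\equiv0$ and $\omega(H)=\ell+3-2j$. For $0\leq i<v-2+2j$ we have
$-v<3-2j+i\leq v$. By \eqref{step}, the filtration increases at each step from $H$
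to $F$. Thus $\omega(F)\geq\ell+3-2j>2j$, which is also impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Clearly \eqref{factor} implies \eqref{ram}. Conversely, suppose that the series $V$
in \eqref{general} vanishes on $b$.

If $24b\not\equiv1$, apply Proposition \ref{noncan} to \eqref{homog}. We get
$V\equiv(\Theta-\beta)G+c\,\eta^{\ell}$ with $G\in\cV_{k-1}$, where $c=0$ outside the
exceptional case. Since $(\Theta-\beta)\eta^{\ell}\equiv-\beta\eta^{\ell}$, this is
the required factorization.

If $24b\equiv1$, then $2k\leq v+2\leq\ell-3$. By Lemma \ref{decomp}, each $V_j$ is the
sum of an element of $\Theta\cV_{k-1}$ and an element of $\eta^{-1}\cM_{2j}$.
Proposition \ref{can} shows that the latter element and $h(0)$ are congruent to
zero. Hence $V\equiv\Theta G\equiv(\Theta-\beta)G$ with $G\in\cV_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The series $\eta T$ has no constant term, so it is congruent to a cusp form of weight
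$\ell+1$. There are no nonzero cusp forms of weight $6$, $8$, or $14$. Hence
$T\equiv0$ for $\ell=5,7,13$. This and Ramanujan's congruences give the congruences
in $(i)$--$(iii)$.

Conversely, suppose that $x\eta^{-1}+zS$ vanishes on $b$. If $24b\not\equiv1$, then so
does $(x/\beta)\Theta\eta^{-1}+zS$. Lemma \ref{pencil} gives $x\equiv0$, and hence
$z\not\equiv0$ and $T\equiv0$. By Rolen's theorem and Lemma \ref{spread}, we are in
case $(iii)$.

If $24b\equiv1$, we may replace $S$ by $T$. The series $x\eta^{-1}$ and $zT$ have
different degrees, so each vanishes on $b$. If $x\not\equiv0$, then
$\ell\in\{5,7,11\}$ by \cite{AB}. If $z\not\equiv0$, then $\ell\in\{5,7,13\}$ by Rolen's
theorem. This leaves only the listed cases.
\end{proof}

\section{Proof of Theorem \ref{main3} and Corollaries \ref{cor1} and \ref{cor2}}

\begin{proof}[Proof of Theorem \ref{main3}]
We compare two dimensions over $\mathbb F_{\ell}$, using the bounds
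$(w-2)/12\leq\dim\cM_w\leq w/12+1$ for even $w\geq0$.

For $f\in\cM_{2k}$, put $f^*:=\bigl(\Delta^{(\ell^2-1)/24}f\bigr)|U_{\ell}$, where
$U_{\ell}$ sends $\sum c(n)q^n$ to $\sum c(\ell n)q^n$. Since
$\eta^{\ell^2}\equiv\eta(q^{\ell^2})$, the series $\eta^{-1}f$ vanishes on $b$ exactly
when $f^*\equiv0$. Modulo $\ell$, the series $f^*$ is a modular form of degree $2k$.
For any form $g$ we have $(g|U_{\ell})^{\ell}\equiv g-\Theta^{\ell-1}g$, and taking
$\ell$th powers multiplies filtrations by $\ell$. So the filtration $w$ of $f^*$
satisfies
\[
\ell w\leq2k+\tfrac32(\ell^2-1).
\]
If $w\geq2k+\ell-1$, this gives $2k\leq(\ell+3)/2$, contrary to our hypothesis. Thus
$f^*$ is congruent to an element of $\cM_{2k}$. It vanishes to order at least
$\lceil\ell/24\rceil$, and $\dim\cM_{2k}\geq\lceil\ell/24\rceil$. Therefore the elements
of $\eta^{-1}\cM_{2k}$ vanishing on $b$ span a space of dimension at least
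$\lceil\ell/24\rceil$.

Now suppose that $\eta^{-1}f\equiv\Theta G$ with $G\in\cV_{k-1}$. By Lemma \ref{indep},
we may take $G\in\eta^{-1}\cQ_{2k-2}$. If $G\not\equiv0$ has depth $d$, then \eqref{step}
and \eqref{depth} force $2k-2-d=v+1$. This determines $d$. So the coefficient of $E_2^d$
maps the space of such $G$ injectively to the reduction of $\cM_{\ell+3-2k}$. That space
has dimension at most $(\ell-1)/24<\lceil\ell/24\rceil$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
A nonconstant polynomial has roots modulo infinitely many primes, and elements of $\cV$
have bounded denominators. This proves one direction.

For the other, choose $k\geq1$ so that $a(n)$ lies in the $\Q$-span of $\cV_k$. The
argument of Lemma \ref{decomp}, carried out over $\Q$, writes the series of $a(n)$ as
$\sum_{\lambda}h_{\lambda}(\Theta)A_{\lambda}$ with rational polynomials $h_{\lambda}$.
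Here $A_{\lambda}$ runs over $S$ and the series $\eta^{-1}E_4^iE_6^j$ with
$4i+6j\leq2k$.

For $\ell\geq\max(17,4k+1)$, the $A_{\lambda}$ are linearly independent modulo $\ell$ on
each class $b$. If $24b\equiv1$, this is Proposition \ref{can}. Otherwise it follows from
\eqref{homog}, Proposition \ref{noncan}, and the uniqueness in Lemma \ref{decomp}. Hence,
for large $\ell$, a Ramanujan congruence gives a common root of the $h_{\lambda}$ modulo
$\ell$. By B\'ezout's identity, this can happen for infinitely many $\ell$ only if the
$h_{\lambda}$ have a nonconstant common factor.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Put $X:=4\sinh^2(u/2)$. The coefficient of $X^k$ in $\cosh(mu)$ is the even part, as a
polynomial in $m$, of $\binom{m+k-1}{2k}$. So the series of $\spt_k(n)$ is the coefficient
of $X^k$ in $2\sinh(u/2)(\mathcal C-\mathcal R)$, and it lies in $\cV_k$. By
\eqref{Rsplit}, the terms involving $S$ are obtained by setting $t^2=-6\Theta$ in
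\[
\frac{X}{12}\cdot\frac{\sinh(tu)}{2t\sinh(u/2)}
=\frac1{12}\sum_{j\geq1}\frac{X^j}{4^{j-1}(2j-1)!}
\prod_{i=1}^{j-1}\bigl(4t^2-(2i-1)^2\bigr)
\]
and applying the result to $S$. Thus, in the notation of \eqref{general}, $h(\beta)$ is a
unit times
\[
\prod_{i=1}^{k-1}\bigl(1-24b-(2i-1)^2\bigr).
\]
If \eqref{ram} holds, then $h(\beta)\equiv0$ by Proposition \ref{noncan} or Proposition
\ref{can}$(i)$. One of the factors is therefore divisible by $\ell$.
\end{proof}

\end{document}
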